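# Stability of charged thin-shell wormholes in (2+1) dimensions under all angular perturbations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the thin-shell wormhole made from two copies of the charged BTZ geometry under linear perturbations of every angular number, coupled to the gravitational and electromagnetic fields. If the original geometry has a horizon, then for almost every throat radius infinitely many modes grow exponentially, whatever the matter at the throat. If it has no horizon, there is an explicit region of throat radii and causal sound speeds in which no mode grows. The region is sharp, since unstable wormholes are dense everywhere outside it. The results are applied to phantom-like matter and to the generalized Chaplygin gas.

## I. Introduction

A thin-shell wormhole is obtained by cutting two spacetimes and pasting them along a timelike surface [1], whose stresses follow from the Darmois–Israel conditions [2]. Poisson and Visser [3] reduced its radial stability to the sign of the second derivative of a potential.

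In (2+1) dimensions this method was applied to the BTZ black hole [4] by Rahaman, Banerjee and Radinschi [5]. Banerjee [6] treated the charged solution [7] and reported stable throats for phantom-like matter, for the Chaplygin gas and for a linearized equation of state. Bejarano, Eiroa and Simeone [8] gave the radial criterion for general parameters, including geometries without a horizon. Rotating throats [9] and ordinary BTZ shells [10] have also been studied. All these analyses preserve circular symmetry.

Radial stability can be misleading. Yang, Bonga and Pan [11] and Pitre, Schneider and Poisson [12] found nonspherical instabilities of ordinary shells in four dimensions. Andrade, Kelly, Marolf and Santos [13] found unstable modes outside spherical Dirichlet walls in vacuum, also in anti-de Sitter space, and suggested studying charged solutions. Half of the perturbations of a symmetric wormhole obey just such a wall condition.

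In this work we remove the assumption of circular symmetry for the charged BTZ wormhole. We know of no earlier treatment of this problem. Sections II–IV give the background, the perturbation equations and their energy. Section V states and proves the stability criteria.

## II. Construction of the charged thin-shell wormhole

Let $q=|Q|/2>0$. The charged BTZ metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\phi^2,\qquad f=\frac{r^2}{L^2}-M-2q^2\ln\frac rL. \tag{1}$$

We paste two copies of $r\ge a$, where $f>0$ on $[a,\infty)$. Define

$$h=\tfrac12rf'-f=2q^2\ln\frac r{r_*},\qquad r_*=Le^{1/2-2M/Q^2},\qquad h+f=\frac{r^2}{L^2}-q^2. \tag{2}$$

The function $f/r^2$ has its minimum at $r_*$, and then increases to $1/L^2$. Put $f_*=f(r_*)=r_*^2/L^2-q^2$. There is no horizon exactly when $r_*>qL$, that is, when $M<q^2(1-\ln q^2)$. If there is a horizon, every allowed throat has $a>r_*$.

The Lanczos equations give

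$$\sigma=-\frac{\sqrt f}{4\pi a},\qquad p=\frac{h+f}{4\pi a\sqrt f},\qquad \sigma+p=\frac h{4\pi a\sqrt f}. \tag{3}$$

We describe the Maxwell field by its dual scalar, $F\propto *d\chi$. Then

$$R_{\mu\nu}=-\frac2{L^2}g_{\mu\nu}+2\partial_\mu\chi\,\partial_\nu\chi,\qquad \Box\chi=0, \tag{4}$$

and the background has $\chi=q\phi$.

The shell is neutral and the field lines pass through the throat, so $\chi$ and its normal derivative are continuous. A charged shell is considered in Sec. V D. The shell matter is assumed to couple to gravity only through the induced metric. When an equation of state is needed, we take a barotropic fluid with $\beta^2=dp/d\sigma$ and exclude the degenerate radius $a=r_*$, where $\sigma+p=0$.

## III. The perturbed gravitational field

### A. Field equations

Consider modes $e^{-i\omega t+im\phi}$ with $m\ge1$, and put $z=\omega^2$. There is a growing mode whenever $z\notin[0,\infty)$. The case $m=0$ is treated in Sec. V C.

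We choose the gauge

$$ds^2=-f(1+2\nu)dt^2+2b\,dt\,dr+\frac{1+2\lambda}{f}dr^2+r^2d\phi^2,\qquad u=\partial_\phi\delta\chi. \tag{5}$$

Let $i,j$ run over $t,r$, let $\nabla$ be the connection of the $(t,r)$ metric, and let $P^i{}_j=\frac12(g^{ik}\delta g_{kj}-\delta^i_jg^{kl}\delta g_{kl})$. To first order,

$$G^i{}_j=-\frac{\nabla^i\nabla_jr-\delta^i_j\nabla^2r}{r}-\frac{\partial_\phi^2P^i{}_j}{r^2},\qquad G_{j\phi}=r\,\partial_\phi\nabla_i\!\left(\frac{P^i{}_j}r\right). \tag{6}$$

We use the notation

$$D=rf\,\partial_r,\qquad d\ell=\frac{dr}{rf},\qquad H=m^2+h,\qquad g=\frac{zr^2-m^2(h+f)}{2q^2f}. \tag{7}$$

Note that $DH=2q^2f$ and $Dg=-m^2-2hg$.

The $tr$ equation gives $b=-2r\,\partial_t\lambda/m^2$. The $tt$, $rr$ and $r\phi$ equations then become

$$\begin{aligned}
D(f\lambda)&=f(2qu-m^2\lambda),\\
D\nu&=m^2\nu-2qu-4q^2fg\lambda/m^2,\\
m^2H\nu&=2q^2fg\lambda+2q(Du+m^2u).
\end{aligned} \tag{8}$$

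The $t\phi$ equation is the time derivative of the first line. The $\phi\phi$ equation and $\Box\chi=0$ follow from the Bianchi identity.

One gauge freedom remains. For any $\eta$ with $D\eta=-m^2\eta$, it shifts $r$ by $-r\eta$ and adds $(q,\,H/f,\,2q^2g/m^2)\eta$ to $(u,\lambda,\nu)$. The combinations

$$X=Hu-qf\lambda,\qquad Y=Du+m^2u,\qquad \Pi=\frac{m^2\nu}{2q}-gu \tag{9}$$

are invariant, and (8) is equivalent to

$$DX=HY-m^2X,\qquad D\Pi=m^2\Pi+g(2X-Y),\qquad Y=H\Pi+gX. \tag{10}$$

This system is regular even where $H$ vanishes.

The range of $\ell$ is finite, $g$ is bounded, and $H$ grows only logarithmically. Hence $X$, $\Pi$ and $u$ have limits at infinity. We impose reflecting conditions there, keeping the conformal metric and $\chi$ fixed. This means $\nu,u\to0$ after a residual gauge transformation, which is equivalent to $\Pi(\infty)=0$. The solution with $\Pi(\infty)=0$ and $X(\infty)=1$ is entire in $z$.

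### B. Conditions at the throat

We use the residual gauge to keep the throat at $r=a$, and split perturbations into odd and even parts under exchange of the two sides.

For an **odd** perturbation, continuity forces the induced metric and $\chi$ to be unperturbed, up to a change of coordinates on the shell. For $m\neq0$ this gives $\nu=u=0$. The jumps of the extrinsic curvature and of the normal derivative of $\chi$ are then unchanged, and the matter is unperturbed. Thus, for any matter,

$$\Pi(a)=0. \tag{11}$$

For an **even** perturbation, $Du=0$ at the throat. The Lanczos equations, together with (8), give

$$4\pi a\sqrt f\,\delta\sigma=f\lambda,\qquad 4\pi a\sqrt f\,\delta p=(h+f)\lambda+m^2\nu-2qu. \tag{12}$$

Their off-diagonal component fixes the fluid velocity, and the conservation laws follow from the Codazzi equation. Since $Y=m^2u$ and $DX=m^2qf\lambda$ at the throat, the relation $\delta p=\beta^2\delta\sigma$ becomes

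$$m^2\Pi=(1-g)Y-B\,DX\quad\text{at }r=a,\qquad B=\frac{h+f-\beta^2f}{2q^2f}. \tag{13}$$

Conversely, a solution of (10) with (11) or (13) gives a full perturbation. One integrates $Du+m^2u=Y$ with $u(a)=0$ or $m^2u(a)=Y(a)$, respectively, and recovers $\lambda$ and $\nu$ from (9).

### C. Dispersion relations

Suppose $H(a)>0$, as holds for large $m$. Then (10) gives

$$D\!\left(\frac{DX}{H^2}\right)=\frac{\mathcal VX}{H^2},\qquad \mathcal V=m^2f\left(1+\frac{4q^2}H\right)-zr^2, \tag{14}$$

with $DX/H^2\to0$ at infinity. This is a Schrödinger-type master equation like those of Refs. [14,15]. Define $\mathcal M(a,z)=-DX/X$ at $r=a$. Integration by parts gives

$$\frac{\mathcal M\,|X(a)|^2}{H(a)^2}=\int_a^\infty\frac{|DX|^2+\mathcal V|X|^2}{H^2}\,d\ell. \tag{15}$$

Hence $\operatorname{Im}\mathcal M<0$ when $\operatorname{Im}z>0$.

Let $z=m^2\zeta$, with $\zeta$ in a compact set disjoint from $[0,\infty)$. The modulus of the integral is then at least a constant times $\int H^{-2}(|DX|^2+m^2r^2|X|^2)d\ell$. The trace inequality on $[a,a+L]$ gives $|\mathcal M|\ge cm$. If $\zeta$ is negative, $X$ minimizes the integral at fixed $X(a)$, and a fixed trial function gives $0<\mathcal M\le Cm^2$.

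Conditions (11) and (13) now read, with all functions evaluated at $a$,

$$\text{odd:}\qquad \mathcal M=m^2-Hg, \tag{16}$$

$$\text{even:}\qquad a^2z=\beta^2fH-h(h+f)+\frac{2q^2fh}{H}\left(1-\frac{m^2}{\mathcal M}\right). \tag{17}$$

## IV. The energy of the perturbations

In this section $a<r_*$ and $k=-h$, so $k(a)>0$. The sign of $H$ is arbitrary.

Take functions with $DX+m^2X=HY$ and $Y\in L^2(d\ell)$, and a complex number $v$. Define

$$E_z^{\rm o}=\int_a^\infty\left(|Y|^2-2g\operatorname{Re}\bar XY+2g|X|^2\right)d\ell, \tag{18}$$

$$E_z^{\rm e}=E_z^{\rm o}+\left[\frac{(1-g)|v|^2}{m^2}+\frac gk|X-v|^2+\frac B{km^2}|Hv-m^2X|^2\right]_{r=a}. \tag{19}$$

Each has the form $E_z=E_0-zN$, with $E_0$ and $N$ Hermitian. We write $V$ for the argument of the form, which is $X$ or $(X,v)$.

For a solution of (10) and any test function $\tilde X$, the polarized integrand of (18) equals $D(\bar{\tilde X}\Pi)$. An odd mode therefore satisfies $E_z^{\rm o}(\cdot,V)=0$.

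An even mode satisfies $E_z^{\rm e}(\cdot,V)=0$ with $v=Y(a)$. Indeed, varying $X(a)$ gives $k\Pi=g(X-Y)-B\,DX$, which is (13) combined with $H\Pi=Y-gX$. The equation obtained by varying $v$ follows from the same two relations.

**The form $N$ is nonnegative on a subspace of codimension one.** To see this, use

$$N^{\rm o}=\frac1{q^2}\int_a^\infty\frac{r^2}f\left(\operatorname{Re}\bar XY-|X|^2\right)d\ell,\qquad D\frac{r^2|X|^2}f=\frac{2Hr^2}f\left(\operatorname{Re}\bar XY-|X|^2\right).$$

If $H(a)>0$, integration by parts gives

$$N^{\rm o}=\int_a^\infty\frac{r^2|X|^2}{H^2}d\ell-\left.\frac{a^2|X|^2}{2q^2fH}\right|_a,\qquad
N^{\rm e}=\int_a^\infty\frac{r^2|X|^2}{H^2}d\ell-\left.\frac{a^2|Hv-m^2X|^2}{2q^2fkm^2H}\right|_a. \tag{20}$$

One linear condition removes the negative term.

If $H(a)\le0$, let $r_0\ge a$ be the zero of $H$ and impose $X(r_0)=0$. The Cauchy–Schwarz inequality gives $X=O(|r-r_0|^{3/2})$, so $r_0$ contributes nothing to the integration by parts. Thus (20) still holds, and its boundary terms are now nonnegative. They are absent if $r_0=a$.

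Finally, let $\Gamma$ be a real absolutely continuous function with $\Gamma(\infty)=0$, and let $z$ be real. Adding $D(\Gamma|X|^2)$ to the integrand of (18) gives

$$E_z^{\rm o}=\Gamma(a)|X(a)|^2+\int_a^\infty\left(|Y-(g-H\Gamma)X|^2+\mathcal R[\Gamma]\,|X|^2\right)d\ell, \tag{21}$$

$$\mathcal R[\Gamma]=D\Gamma-2m^2\Gamma+2g-(g-H\Gamma)^2. \tag{22}$$

This is a version of the deformation method of Ref. [14].

## V. Stability

We call a wormhole stable if it has no exponentially growing mode for any $m$. For $a<r_*$ define

$$\beta_c^2=\frac{a^2f(r_*)}{r_*^2f(a)}<1. \tag{23}$$

For fixed $M$, $L$ and $Q\ne0$ we prove the following.

**(i)** If $qL\le a<r_*$ and $0\le\beta^2\le\beta_c^2$, the wormhole is stable.

**(ii)** For almost every allowed $a>r_*$, and for any shell matter, there are growing modes for infinitely many $m$. The unstable radii contain an open set of full measure in this range. This covers every geometry with a horizon.

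**(iii)** If $a<qL$, or if $\beta^2<0$, every sufficiently large $m$ is unstable, with growth rate asymptotically proportional to $m$.

**(iv)** If $a<r_*$, the unstable values of $\beta^2$ contain an open dense subset of $(\beta_c^2,\infty)$.

Consequently, the interior of the stable set in the $(a,\beta^2)$ plane is exactly

$$qL<a<r_*,\qquad 0<\beta^2<\beta_c^2. \tag{24}$$

We first apply these statements to the equations of state of Ref. [6], and then prove them.

### A. Phantom-like equation of state

For $p=w\sigma$, Eq. (3) gives $\beta^2=w=-(h+f)/f$. If $w<0$ and $w\ne-1$, the wormhole is unstable by (iii). If $w>0$, then $a<qL$ and (iii) applies again. In particular, none of the values $w=-0.1,\,-0.4,\,-2.5$ considered in Ref. [6] gives a stable throat. Dust requires $a=qL$, which is allowed only when there is no horizon, and it is stable by (i).

### B. Generalized Chaplygin gas equation of state

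Since $\sigma<0$, we write $p=A/|\sigma|^\alpha$ with $A>0$ and $0<\alpha\le1$ [16]. Positive pressure requires $a>qL$. For $a<r_*$,

$$0<\beta^2=\alpha\,\frac{h+f}f<\frac{h+f+q^2(1-a^2/r_*^2)}f=\beta_c^2.$$

By (3), $a<r_*$ is equivalent to $p<|\sigma|$. Hence **every generalized Chaplygin throat with $p<|\sigma|$ is stable**, while those with $p>|\sigma|$ are unstable for almost every radius. For example, with $M=1/2$ and $Q=2$ all the throats $L<a<e^{1/4}L$ are stable.

### C. Linearized stability analysis

#### 1. The stable region

We prove (i). The main step is to show that both forms $E_\mu$ are positive definite at

$$z=\mu\equiv(m^2+2q^2)\,\frac{f_*}{r_*^2}>0.$$

Put $y=r^2/r_*^2$, $\varepsilon=1-y$, $\gamma=2f_*y$ and $U=q^2(y-1-\ln y)\ge0$. At $z=\mu$,

$$2f=\gamma+2U,\qquad 2fg=\gamma+m^2\varepsilon,\qquad h=q^2\ln y. \tag{25}$$

We construct $\Gamma$ with $\mathcal R[\Gamma]>0$ almost everywhere. We shall use the fact that $\mathcal R[0]=g(2-g)>0$ when $0<g\le1$.

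*Outer region, $r\ge r_*$.* Here $H>0$ and $g\le1$. Take

$$\Gamma=\min(0,\Gamma_+),\qquad \Gamma_+=\frac gH-\frac{m^2}{H^2}.$$

The function $\Gamma_+$ vanishes at $r_*$ and at infinity. Where $\Gamma_+\ge0$ we have $0<g\le1$, as required. Where $\Gamma_+<0$ we have $g<m^2/H$, and (22) gives

$$H^2\mathcal R[\Gamma_+]=\mathcal V=q^2\left(\frac{4m^2f}H-m^2\ln y-2fg\right). \tag{26}$$

Since $U\ge\frac12q^2\ln^2y$,

$$\frac fH=\frac{\gamma/2+U}{m^2+q^2\ln y}\ge\min\left(\frac\gamma{2m^2},\frac{\ln y}2\right).$$

If the first entry is the smaller, then $4m^2f/H\ge2\gamma$, whereas $m^2\ln y+2fg=\gamma-m^2U/q^2\le\gamma$. Otherwise $2m^2f/H\ge m^2\ln y$, and also $2m^2f/H>2fg$. In both cases (26) is positive.

*Inner region, $a\le r<r_*$.* Here $k=-h>0$ and $U=k-q^2\varepsilon$. Define

$$S=\gamma+k\varepsilon,\qquad \Delta=2f-S,\qquad W=m^2S+k\Delta=HS+2fk.$$

With $\tau=k/q^2>0$,

$$\Delta=q^2\left[\tau-2+(2+\tau)e^{-\tau}\right]>0,\qquad U=q^2(\tau-1+e^{-\tau})\le\frac{k^2}{2q^2}.$$

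The first bracket vanishes at $\tau=0$ and has derivative $1-(1+\tau)e^{-\tau}>0$. In particular $W>0$. Take

$$\Gamma=\max(0,\Gamma_-),\qquad \Gamma_-=\frac{m^2\varepsilon S-\gamma\Delta}{2fW}.$$

This also vanishes at $r_*$, so $\Gamma$ is continuous.

Where $\Gamma_-\le0$ we have $m^2\varepsilon\le\gamma\Delta/S\le\Delta$. Then $0<2fg\le\gamma+\Delta\le2f$, as required.

To evaluate $\mathcal R[\Gamma_-]$, note that $g-H\Gamma_-=J\equiv m^2S/W$. Equation (22) becomes

$$H\mathcal R[\Gamma_-]=-DJ-2q^2f\Gamma_--m^2(1-J)^2+kJ^2.$$

Insert $Dk=-2q^2f$, $DS=2f(S-2k+U)$ and $D\Delta=2f(\Delta-U)$. Multiplied by $W^2$, the right side is

$$m^4US^2-m^2(kUS^2+q^2\gamma\Delta^2)+kq^2\gamma\Delta^2.$$

This contains the factor $H=m^2-k$, and so

$$\mathcal R[\Gamma_-]=\frac{m^2US^2-q^2\gamma\Delta^2}{W^2}. \tag{27}$$

Where $\Gamma_->0$ we have $m^2S>\gamma\Delta/\varepsilon$. Since $S\ge k\varepsilon$, the numerator of (27) exceeds

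$$\gamma\Delta\,(Uk-q^2\Delta)=\gamma\Delta\,(k^2-2q^2U)\ge0.$$

*Positivity of the forms.* Since $\Gamma(a)\ge0$, Eq. (21) shows that $E_\mu^{\rm o}$ is positive definite.

The bound $\beta^2\le\beta_c^2$ is equivalent to $B\ge-\varepsilon/2f$. The bracket in (19) increases with $B$, and at $B=-\varepsilon/2f$ it equals

$$\frac W{2fkm^2}\,|v-JX|^2-\Gamma_-|X|^2.$$

Since $\Gamma(a)\ge\Gamma_-(a)$, the form $E_\mu^{\rm e}$ is also positive definite.

*Location of the frequencies.* We now use a standard Krein-signature argument [17]. For a mode $V$ of either parity,

$$0<E_\mu[V]=(z-\mu)N[V].$$

As $N[V]$ is real, $z$ is real.

Suppose $z\le0$. Let $V_0$ be a nonzero test element with $Y=0$ and $v=0$. At $z=0$ we have $g<0$ for $r>qL$, so (18) is negative on $V_0$. The bracket in (19) equals $-m^2\beta^2|X(a)|^2/(2q^2k)\le0$. Thus $E_0[V_0]<0<E_\mu[V_0]$, and linearity in $z$ gives $E_z[V_0]<0$.

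Since $E_z(\cdot,V)=0$, the elements $V$ and $V_0$ span a plane on which $E_z\le0$. On this plane $(\mu-z)N=E_z-E_\mu$ is negative definite, which contradicts Sec. IV. Hence $z>0$.

*The modes with $m=0$.* These split into radial and rotational parts. Birkhoff's theorem reduces the radial part to the motion of the throat, for which [8]

$$a^2z=2q^2f+h(\beta^2f-h-f)=2q^2f(1+kB)\ge q^2(\gamma+\Delta)>0.$$

For the rotational part, replace $d\phi$ in (1) by $d\phi+\mathcal A_idx^i$. Put $C_i=\mathcal A_i-\partial_i\delta\chi/q$ and $j=r^3(\partial_tC_r-\partial_rC_t)$. The $i\phi$ equations are $fj'=-4q^2rC_t$ and $\partial_tj=-4q^2rfC_r$, so

$$-\left(\frac{fj'}r\right)'+\frac{4q^2}{r^3}\,j=\frac z{rf}\,j.$$

At infinity $C_t\to0$. At the throat $C_t=0$ for odd modes and $C_r=0$ for even modes. For $\omega\ne0$ these give $j'(a)=0$ or $j(a)=0$. Multiplying by $\bar j$ and integrating shows that $z>0$. This proves (i).

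#### 2. Resonance with trapped electromagnetic waves

We prove (ii). Let $a>r_*$, and put

$$\zeta_a=\frac{h+f}{a^2}=\frac1{L^2}-\frac{q^2}{a^2},\qquad \xi_0=\frac{2q^2f}{a^2}.$$

For $f(a)/a^2<\zeta<1/L^2$, let $r_t>a$ be the unique zero of $\zeta-f/r^2$ beyond the throat. Define

$$\kappa=\sqrt{\zeta-f/r^2},\qquad \Phi(a,\zeta)=\int_a^{r_t}\frac{\kappa\,dr}f,\qquad \vartheta(a)=\Phi(a,\zeta_a),\qquad T=\partial_\zeta\Phi(a,\zeta_a)>0.$$

The substitution $r=r_t-(r_t-a)s^2$ shows that $\Phi$ is analytic. Moreover,

$$0<\vartheta\le\frac{\sqrt{h(a)}}a\int_a^\infty\frac{dr}f\longrightarrow0\qquad(a\to\infty).$$

So $\vartheta$ is not constant and its critical points are isolated. Below, all estimates are uniform for $a$ in a compact interval $I$ on which $\vartheta'\ne0$.

*Real frequencies.* Put $\psi=\sqrt r\,X/H$ and $z=m^2\zeta$. Equation (14) becomes

$$(f\partial_r)^2\psi=\left[m^2(f/r^2-\zeta)+O(1)\right]\psi$$

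on compact sets, with one simple turning point. By Olver's theorem [18, Ch. 11, Theorem 3.1], this equation has two solutions given, together with their derivatives, by the Airy approximations with errors $O(1/m)$ relative to their envelopes.

Fix $r_1>r_t$. Since $\mathcal V>0$ beyond $r_1$, Eq. (15) gives $DX/X<0$ at $r_1$. The growing Airy component there is therefore at most a constant times the decaying one, and its relative contribution at $a$ is exponentially small. Hence

$$\mathcal M=m\,a\,\kappa(a)\cot\left[m\Phi+\frac\pi4+O(1/m)\right].$$

Now set $z=m^2\zeta_a+mx$. Since $a\kappa(a)=\sqrt h$ at $\zeta=\zeta_a$, for bounded real $x$ we get

$$\mathcal M=m\sqrt h\,\cot\Theta,\qquad \Theta=m\vartheta+\frac\pi4+Tx+O(1/m). \tag{28}$$

*Complex frequencies.* The function

$$Z_m(x)=e^{-2i(m\vartheta+\pi/4)}\,\frac{\mathcal M+im\sqrt h}{\mathcal M-im\sqrt h}$$

is analytic and bounded by one in the upper half-plane, and has modulus one on the real axis. By (28), it tends to $e^{2iTx}$ uniformly on real intervals.

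The Poisson formula for $Z_m-e^{2iTx}$ extends this convergence to compact subsets of the closed upper half-plane. The reflection $Z_m(\bar x)=1/\overline{Z_m(x)}$ extends it to the whole plane. Thus, on any fixed disc and for large $m$, $\Theta$ is analytic and (28) holds with error $o(1)$. Cauchy's estimate gives $\partial_x\Theta=T+o(1)$.

*Unstable windows.* Write $z=m^2\zeta_a+\xi_0+\xi$ with $\xi$ bounded, so that $g(a)=1+\xi/\xi_0$. Let $\theta_m(a)$ be the value of $\Theta$ at $\xi=0$.

Suppose $\theta_m=n\pi+d/m$ with $n$ an integer and $d$ bounded. Then $\Theta=n\pi+(d+T\xi+o(1))/m$. After multiplication by $\sin\Theta$, the odd equation (16) becomes

$$T\xi^2+d\,\xi+\xi_0\sqrt h=o(1), \tag{29}$$

uniformly on bounded sets of complex $\xi$. If $d^2\le T\xi_0\sqrt h$, the roots of the quadratic stay away from the real axis, and Rouché's theorem gives a nonreal root of (16). So there is $c_1>0$ such that, for large $m$,

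$$\operatorname{dist}\big(\theta_m(a),\pi\mathbb Z\big)\le c_1/m\quad\Longrightarrow\quad\text{there is a growing odd mode with this }m. \tag{30}$$

Its growth rate is of order $1/m$.

We also need $|d\theta_m/da|\le Cm$. At fixed $z$, the Riccati equation $D\mathcal M=\mathcal M^2+4q^2f\mathcal M/H-\mathcal V$ gives $\partial_a\Theta=O(m)$. The remaining contribution is $\partial_z\Theta\cdot dz/da=O(1/m)\,O(m^2)$.

*Almost every radius meets infinitely many windows.* We use a density argument of the type introduced by Cassels [19]. Let $K_{m_0}\subset I$ be the set of radii with no growing odd mode for any $m\ge m_0$. It is closed, because a root outside $[0,\infty)$ persists under small changes of $a$.

Take $a_0$ in the interior of $I$ with $\vartheta(a_0)/\pi$ irrational. Chebyshev's theorem [20, Theorem 440] states that, for irrational $\varrho$ and real $\varrho'$, the inequality $|m\varrho-n-\varrho'|<3/m$ has integer solutions with arbitrarily large $m>0$. Hence, for infinitely many $m$,

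$$|m\vartheta(a_0)+\pi/4-n\pi|<3\pi/m.$$

Now $\theta_m=m\vartheta+\pi/4+O(1/m)$ and $\vartheta'\ne0$. By the intermediate value theorem, $\theta_m=n\pi$ at some point within $C/m^2$ of $a_0$. By (30) and the bound on $d\theta_m/da$, an interval of length $c/m^2$ about that point is disjoint from $K_{m_0}$.

Therefore $a_0$ is not a density point of $K_{m_0}$. Only countably many radii have $\vartheta/\pi$ rational, so Lebesgue's density theorem shows that $K_{m_0}$ has measure zero. Taking countable unions over $m_0$ and $I$ proves (ii).

#### 3. Short-wavelength instabilities

We prove (iii). Set $z=m^2\zeta$ with $\zeta<0$, so that $cm\le\mathcal M\le Cm^2$.

Divided by $m^4$, Eq. (16) becomes $\zeta-\zeta_a=o(1)$. Divided by $m^2$, Eq. (17) becomes $\zeta-\beta^2f/a^2=o(1)$. The errors are real, continuous and locally uniform in $\zeta$.

If $a<qL$, then $\zeta_a<0$, and the intermediate value theorem gives an odd mode with $z/m^2\to\zeta_a$. If $\beta^2<0$, it gives an even mode with $z/m^2\to\beta^2f/a^2$. This proves (iii).

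#### 4. Sharpness of the sound speed bound

We prove (iv). For $a<r_*$ and large $m$, Eq. (17) reads

$$z-\mathcal F(z)=z_s(\beta^2),\qquad \mathcal F=\frac{2q^2fk\,m^2}{a^2H\mathcal M},\qquad a^2z_s=\beta^2fH-h(h+f)+\frac{2q^2fh}H. \tag{31}$$

The function $\mathcal F$ maps the upper half-plane into itself. Its poles are the eigenvalues of (14) with $DX(a)=0$. In the variable $\ell$ this is a regular self-adjoint Sturm–Liouville problem.

Fix $\beta_0^2>\beta_c^2$. Then $\zeta=\beta_0^2f(a)/a^2$ exceeds $f_*/r_*^2$, so $\kappa$ is real near $r_*$. Multiply $\exp(im\int\kappa\,dr/f)$ by a fixed smooth cutoff supported there. The result solves the eigenvalue equation at $m^2\zeta$ with error $O(m)$ relative to its norm. By self-adjointness, $\mathcal F$ has a pole $z_0=m^2\zeta+O(m)$.

At $z_1=z_0+im^2$, the bound $|\mathcal M|\ge cm$ gives $\mathcal F(z_1)=O(1/m)$. Thus $\operatorname{Im}(z-\mathcal F)$ is positive at $z_1$, and it tends to $-\infty$ as $z$ descends vertically to $z_0$. It vanishes at some point $z_2$ in between, where $\operatorname{Im}\mathcal F(z_2)=\operatorname{Im}z_2>0$.

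The Schwarz–Pick inequality gives

$$|\mathcal F(z_2)-\mathcal F(z_1)|^2\le|z_2-z_1|^2\,\frac{\operatorname{Im}\mathcal F(z_1)\,\operatorname{Im}\mathcal F(z_2)}{\operatorname{Im}z_1\,\operatorname{Im}z_2}=O(m).$$

So $z_2-\mathcal F(z_2)$ is real and equals $m^2\zeta+O(m)$. The nonreal number $z_2$ therefore solves (31) for some $\beta^2=\beta_0^2+O(1/m)$. Letting $m\to\infty$ proves density. Nonreal roots persist under small changes of $\beta^2$, which proves openness and completes (iv).

### D. Throats that carry charge

The same metric also describes a charged shell on which the field lines of both sides end. This does not remove the instability for $a>r_*$.

An odd perturbation now leaves the induced metric, the tangential Maxwell field and the shell current unchanged. The throat conditions are $\nu=0$ and $Du=0$, again for any matter. They give $m^2\Pi=-gY$, or

$$\mathcal M\,(Hg+m^2)=m^4.$$

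With $z=m^2\zeta_a+mx$ and (28), this becomes $x\sqrt h\cos\Theta=\xi_0\sin\Theta+o(1)$.

If $\vartheta/\pi$ is irrational, choose $m\to\infty$ so that $m\vartheta+\pi/4\to\pi/2$ modulo $\pi$. The limiting equation has the root $x=ix_0$, where $x_0>0$ solves $\sqrt h\,x_0\tanh(Tx_0)=\xi_0$. By Hurwitz's theorem, infinitely many modes grow, with rates tending to $x_0/(2\sqrt{\zeta_a})$. Thus a charged throat with $a>r_*$ is unstable for all but countably many radii.

## VI. Conclusions

We have determined the interior of the set of linearly mode-stable charged BTZ thin-shell wormholes with a neutral barotropic throat. It is the region (24), which exists only when the original geometry has no horizon. Throughout this region the sound speed is causal, and it contains every generalized Chaplygin throat with $p<|\sigma|$.

Outside a horizon, the radial criterion can be met by taking $\beta^2$ large, but almost every radius is still unstable. The throat has negative inertia and carries a bending wave with squared speed $p/|\sigma|$. When $\sigma+p>0$ this wave is faster than light and resonates with the electromagnetic waves trapped next to the throat. The growing mode does not disturb the shell matter, so no equation of state can remove it.

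Our statements concern linear modes with reflecting conditions at infinity, and we make no claim about nonlinear stability. We have not decided whether the nowhere dense sets left over in (ii) and (iv) contain stable wormholes.
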